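\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\e{\varepsilon}
\def\1{\mathbf{1}}
\def\X{\mathcal{X}_{n,d}}
\def\W{\mathcal{W}_{n,d}}
\def\Sph{\mathcal{S}_{n,d}}
\def\HS{{\rm HS}}
\def\op{{\rm op}}
\def\tr{\operatorname{tr}}
\def\dist{\operatorname{dist}}
\newcommand{\step}[2]{\medskip\underline{\it Step #1}: {\it #2}.}
\newcommand{\fact}[1]{\medskip{\bf\small Fact #1.}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{obs}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

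\begin{document}

\title[Large Wishart matrices with integer entries]{Universality in total variation for large Wishart matrices with integer entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X$ be an $n\times d$ matrix whose entries are independent copies of a symmetric random variable with finitely many integer values, for instance random signs. We prove that, as soon as $d\geq Cn\log n$, the Wishart matrix $\X\X^T$ is within $Cn/d$ in \emph{total variation} of a Gaussian Wishart matrix that has been given the same diagonal and rounded to the lattice. The order $n\log n$ is optimal. The result rests on a local limit theorem for all the entries jointly. To our knowledge, local limit theorems for such matrices were available only for $d$ at least of order $n^3$. In the proof we grow, one row at a time, two matrices with the same Gram matrix. Each step is expressed as an integral over a correlated complex Gaussian vector, and these integrals are shown to form an approximate martingale.
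\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\X$ be an $n\times d$ matrix with independent, identically distributed, centered entries, and let $x_1,\ldots,x_n$ be its rows. We study the joint law of all the entries of the Wishart matrix
\[
\W=\X\X^T=(x_a\cdot x_b)_{1\leq a,b\leq n}
\]
when $n$ and $d$ are both large.

For Gaussian entries, Bubeck, Ding, Eldan and R\'acz \cite{BDER} and Jiang and Li \cite{JL} showed that $\W$, once centered and scaled, is close to the Gaussian orthogonal ensemble in total variation when $n^3/d\to0$. This condition is sharp \cite{BDER,RR}. Much of the later work asks how far this phenomenon depends on the entries. Bubeck and Ganguly \cite{BG} treated log-concave entries. Nourdin and Zheng \cite{NZ} treated correlated Gaussian entries, as well as tensors, in Wasserstein distance. See \cite{BBH,DK,Mik} for further developments.

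Two restrictions run through this theory for full Wishart matrices. First, it stops at $d\asymp n^3$. Below this scale the Gaussian Wishart law goes through a sequence of further transitions \cite{CW}, and one would like to know whether this law is itself universal. Second, the total variation results need entries with a density. For random signs, $\W$ lives on a lattice of dimension $\binom n2$, and the corresponding statement is a local limit theorem. Such a theorem has been pursued at the point $\W=d\mathcal I_n$, where it counts partial Hadamard matrices. The method of de Launey and Levin \cite{dLL} works for $d\gg n^{12}$, unpublished work of Canfield reaches $d\gg n^4$, and Davis \cite{Davis}, who gives this history, recently reached $d\geq Cn^3$. A general local limit theorem for lattice walks with polynomially many steps is due to Kuperberg, Lovett and Peled \cite{KLP}.

We remove both restrictions at once for symmetric integer entries, and we find the exact order of $d$ at which universality ends.

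Throughout, the entries of $\X$ are copies of a \emph{symmetric} random variable $\xi$ that takes \emph{finitely many integer values}, whose greatest common divisor is $1$. We write $\sigma^2=\E\xi^2$ and $h(\xi)=-\sum_j\P(\xi=j)\log\P(\xi=j)$. We speak of the \emph{odd case} if $\xi$ is always odd, and of the \emph{mixed case} otherwise. In the odd case, $M=\W$ satisfies
\begin{equation}\label{congr}
M_{ab}\equiv d\pmod 2,\qquad M_{ab}+M_{bc}+M_{ca}\equiv 3d\pmod 4\qquad(a,b,c\text{ distinct}),
\end{equation}
since $xy+yz+zx=(x+y)(x+z)-x^2\equiv3\pmod 4$ for odd $x,y,z$.

\begin{definition}\label{def1}
(a) A symmetric integer matrix is \emph{admissible} if we are in the mixed case, or if \eqref{congr} holds.

(b) The \emph{rounding} $[S]$ of a symmetric matrix $S$ with integer diagonal is the following admissible matrix $M$ with the same diagonal. In the mixed case, $M_{ab}$ is the integer nearest to $S_{ab}$. In the odd case, $M_{1b}$ is the integer congruent to $d$ modulo $2$ that is nearest to $S_{1b}$; then, for $1<a<b$, $M_{ab}$ is the integer congruent to $3d-M_{1a}-M_{1b}$ modulo $4$ that is nearest to $S_{ab}$. Ties will have probability zero.

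(c) We set $\Sph=\big(|x_a|\,|x_b|\,u_a\cdot u_b\big)_{a,b\leq n}$, where $u_1,\ldots,u_n$ are independent uniform points on the unit sphere of $\R^d$, independent of $\X$.
\end{definition}

Given its diagonal, $\Sph$ is a Gaussian Wishart matrix conditioned on that diagonal. For $d>n$, its off-diagonal entries then have the density
\begin{equation}\label{density}
p(M)=(\det M)^{\frac{d-n-1}{2}}\prod_{a=1}^nM_{aa}^{-\frac{d-2}{2}}\prod_{k=1}^{n-1}\frac{\Gamma(d/2)}{\pi^{k/2}\Gamma((d-k)/2)}
\end{equation}
on positive definite matrices. Here is our main result.

\begin{thm}[Wishart approximation]\label{thm1}
{\rm(i)} There is a constant $C$, depending only on the law of $\xi$, such that for all $n\geq2$ and $d\geq Cn\log n$,
\[
d_{\rm TV}\big(\W,[\Sph]\big)\leq C\,\frac nd .
\]
{\rm(ii)} Fix $\eta>0$. If $n\to\infty$ and $n<d\leq\frac{1-\eta}{4h(\xi)}\,n\log n$, then $d_{\rm TV}\big(\W,[\Sph]\big)\to1$.
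\end{thm}

In the language of \cite{NZ}, the two matrices are $\phi$-close, in total variation, for $\phi(n,d)=(n\log n)/d$. Part (i) comes from a formula for the probabilities of individual matrices. Let $\mathcal M$ be the set of admissible $n\times n$ matrices with $\|M-\sigma^2d\,\mathcal I_n\|_\op\leq\sigma^2d/2$. Put $\nu=1$ in the mixed case and $\nu=2^{(n-1)^2}$ in the odd case.

\begin{thm}[Local limit theorem]\label{thm2}
There is a constant $C$, depending only on the law of $\xi$, such that for all $n\geq2$ and $d\geq Cn\log n$,
\[
\sum_{M}\Big|\,\P(\W=M)-\1_{\mathcal M}(M)\,\nu\,p(M)\prod_{a=1}^n\P\big(|x_a|^2=M_{aa}\big)\Big|\leq C\,\frac nd .
\]
\end{thm}

For random signs we obtain the order of the threshold for an existence problem of Hadamard type.

\begin{cor}[From the sphere to the cube]\label{cor1}
Let $u_1,\ldots,u_n$ be independent uniform unit vectors of $\R^d$, and round $(d\,u_a\cdot u_b)_{a,b}$ as in the odd case. If $d\geq Cn\log n$, then with probability at least $1-Cn/d$ the result is exactly the Gram matrix of $n$ points of $\{-1,1\}^d$. If $n<d\leq(\frac14-\eta)\,n\log_2n$ with $\eta>0$ fixed, this probability tends to $0$ as $n\to\infty$.
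\end{cor}

\begin{obs}
(1) Theorem \ref{thm1} applies to all statistics at once, including the full spectrum, the eigenvectors and the graphs obtained by thresholding. In particular it is preserved by $M\mapsto\Sigma^{1/2}M\Sigma^{1/2}$, which introduces an arbitrary correlation between the rows.

(2) Rounding moves each entry by at most $2$, whereas the off-diagonal entries fluctuate on the scale $\sqrt d$.

(3) The constants in parts (i) and (ii) do not match. Also, Theorem \ref{thm2} is an $\ell^1$ statement, so it does not evaluate the probability of one matrix prescribed in advance, as \cite{Davis} does.
\end{obs}

Let us describe the proof. We use the truncated second moment method, which leads us to count pairs of matrices $A,B$ with $AA^T=BB^T$, with weight $1/p$. We add the rows one at a time. Row-by-row arguments go back to \cite{BG}, where one conditions on all the earlier rows. Working with pairs amounts to conditioning only on their Gram matrix, in the spirit of the study of posterior laws for geometric graphs in \cite{DMSWX,LMSY}. The total weight $\Psi$ of the extensions of a pair is a Gaussian integral governed by the matrix $A^T(AA^T)^{-1}B$. We show that $\Psi$ is bounded when this matrix is spread out, and that the other pairs carry little weight. A bounded loss at each row would still be fatal. The last ingredient is that $\Psi$ is a martingale up to errors of order $d^{-2}$.

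Section 2 contains two estimates that do not involve $\xi$. Section 3 analyzes the addition of one row. The main results are proved in Section 4, and Section 5 lists some open problems.

\section{Estimates for correlated Gaussian vectors}

\subsection{Conventions and basic facts}

The letter $K$ denotes constants that depend only on the law of $\xi$. We fix a number $\delta>0$ that is small enough in terms of these constants. The constants $C,c>0$ may also depend on $\delta$. All of them may change from line to line. Except in Section \ref{sec-lower}, we assume
\begin{equation}\label{regime}
n\geq2,\qquad n\log d\leq c_0\,d,\qquad d\geq 1/c_0,
\end{equation}
where $c_0>0$ is chosen last. This holds when $d\geq Cn\log n$ with $C$ large. A quantity is \emph{negligible} if it is $O(e^{-cd})$. By \eqref{regime}, it stays negligible after multiplication by $d^{Cn}$. We set
\[
N=2d,\qquad v_0=\lfloor\delta^5d\rfloor,\qquad\delta_v=\delta\sqrt{v/d},
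\]
and call a vector \emph{sparse} if it has at most $v_0$ nonzero coordinates. A subscript $S$ denotes the restriction of a vector, or the principal submatrix, indexed by $S$. For complex vectors, $u\cdot u'=\sum_ju_ju_j'$, while $|u|$ is the Hermitian norm.

A Gaussian vector $\eta$ of $\CC^v$ is a centered Gaussian vector of $\R^{2v}$. Its \emph{size} is the operator norm of its real covariance matrix, and its \emph{pseudo-covariance} is $\E\eta\eta^T$. If $B=\sum_i\lambda_iq_iq_i^T$ is the spectral decomposition of a real symmetric matrix, we put
\[
\eta[B]=\sum_i\sqrt{\lambda_i}\,g_iq_i ,
\]
where the $g_i$ are independent $N(0,1)$ variables and the root is imaginary when $\lambda_i<0$. This vector has pseudo-covariance $B$. With $|B|=(B^2)^{1/2}$, we have $\E|\eta[B]_j|^2=|B|_{jj}$, and $\eta[B]_S$ has size at most $\|\,|B|_S\|_\op$.

\fact1 A $1$-Lipschitz function of a standard Gaussian vector deviates from its mean by more than $r$ with probability at most $2e^{-r^2/2}$. A convex $1$-Lipschitz function of independent copies of $\xi$ exceeds its mean by more than $r$ with probability at most $e^{-r^2/K}$ \cite[Theorems 5.6 and 6.10]{BLM}. For $p\geq q$, the singular values of a $p\times q$ matrix of independent copies of $\xi/\sigma$, or of $N(0,1)$, lie within $K(\sqrt q+r)$ of $\sqrt p$ with probability at least $1-2e^{-r^2}$ \cite[Theorem 4.6.1]{Ver}.

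\fact2 A polynomial $P$ of degree at most $r$ in Gaussian variables satisfies $\|P\|_{L^4}\leq3^{r/2}\|P\|_{L^2}$ \cite[Chapter 5]{Jan}. By H\"older's inequality, $\|P\|_{L^4}\leq6^r\|P\|_{L^1}$.

\fact3 Let $G$ be entire on $\CC^v$ with $G(x)=O(e^{K|x|^2})$. Among Gaussian vectors $\eta$ of size less than $1/(8K)$, the value $\E G(\eta)$ depends only on the pseudo-covariance. Indeed, this is Wick's formula for each homogeneous part of $G$, and the part of degree $r$ is $O(2^{-r}e^{4K|x|^2})$ by Cauchy's estimate.

\fact4 For symmetric tensors $f$ of order $r$ over a Euclidean space, define polynomials $I_r(f)$ by linearity and $e^{\zeta\cdot z-\zeta\cdot\zeta/2}=\sum_rI_r(\zeta^{\otimes r})(z)/r!$. In dimension one these are the Hermite polynomials $H_r$. If $z\mapsto\langle f,z^{\otimes r}\rangle$ is harmonic, it equals $I_r(f)$. The product formula \cite[Theorem 2.7.10]{NP} reads
\[
I_r(f)^2=\sum_{j=0}^rj!\binom rj^2I_{2r-2j}(f\,\widetilde\otimes_jf),\qquad\text{with }\|f\,\widetilde\otimes_jf\|_\HS\leq\|f\|_\HS^2 .
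\]

\subsection{Products of functions that vanish to order four}

Bounds for products of functions of weakly correlated Gaussian variables go back to Taqqu \cite{Taq} and Soulier \cite{Sou}. We need a version that can be summed over all subsets of size up to a constant fraction of the dimension.

\begin{lemma}\label{product}
There is an absolute constant $a_0$ with the following property. Let $K_1\geq1$, and let $\delta$ be small in terms of $K_1$. Let $\eta$ be a Gaussian vector of $\CC^N$ of size at most $10$, such that $\eta_S$ has size at most $10\delta$ whenever $|S|\leq v_0$. For each such $S$, let $\eta^S$ be a Gaussian vector of $\CC^S$ of size at most $4\delta_{|S|}$, independent of $\eta$, and put $x^S=\eta^S+\eta_S$. Then, for all $b_j\geq0$,
\[
\sum_{|S|\leq v_0}2^{|S|}\Big\|e^{K_1|x^S|^2}\prod_{j\in S}\big(b_j+K_1|x^S_j|^4\big)\Big\|_{L^2}\leq4e^{Ks}\prod_{j=1}^N(1+a_0b_j),
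\]
where $s=\sum_j(\E|\eta_j|^2)^2$ and $K$ depends only on $K_1$.
\end{lemma}

\begin{proof}
Let $|S|=v$. For small $\delta$ we have $\E e^{4K_1|x^S|^2}\leq2^v$. By H\"older's inequality and Fact 2, the term indexed by $S$ is at most
\[
a^v\,\E\prod_{j\in S}\big(b_j+8K_1|\eta_j^S|^4+8K_1|\eta_j|^4\big),
\]
with $a$ absolute. Expand this product over the partitions $S=S_0\cup S_1\cup S_2$. If $|S_1|=v_1\geq1$, the inequality between the arithmetic and geometric means gives
\[
\E\prod_{j\in S_1}|\eta^S_j|^4\leq\E\big(|\eta^S_{S_1}|^2/v_1\big)^{2v_1}\leq(K\delta^2v/d)^{v_1}.
\]
There are at most $N^{v_1}/v_1!$ choices of $S_1$, and $v^{v_1}/v_1!\leq e^v$. The whole sum is therefore at most
\begin{equation}\label{three}
\prod_j(1+ea\,b_j)\ \sum_{v_1\geq0}(K\delta^2)^{v_1}\ \sum_{v\leq v_0}K^v\,\E e_v(\eta),\qquad\text{where } e_v(y)=\sum_{|S|=v}\prod_{j\in S}|y_j|^4 .
\end{equation}

Fix $1\leq v\leq v_0$ and consider the norm
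\[
\|y\|_*=\inf\big\{v^{-1/4}\|y'\|_{\ell^4}+v^{-1/2}|y''|\,:\,y=y'+y''\big\}.
\]
If $\|y\|_*\leq1$, then for all $i$ an optimal decomposition satisfies $e_i(y')\leq v^i/i!\leq e^v$ and $e_i(y'')\leq(v^i/i!)^2\leq e^{2v}$. Hence $e_v(y)\leq8^v(v+1)e^{3v}$. By homogeneity, $e_v(y)\leq(K\|y\|_*)^{4v}$ for all $y$.

Taking $y''=0$ gives $\E\|\eta\|_*\leq(3s/v)^{1/4}$. Taking $y''=y_S$, where $S$ indexes the $v$ largest coordinates, gives $\|y'\|^4_{\ell^4}\leq|y|^2|y_S|^2/v$, and so $\|y\|_*\leq2(|y|\,|y_S|/v)^{1/2}$. Thus $\|\eta\|_*$ is a $K\delta^{1/4}v^{-1/2}$-Lipschitz function of a standard Gaussian vector. By Fact 1, its $L^{4v}$ norm is at most $(3s/v)^{1/4}+K\delta^{1/4}$. It follows that $\E e_v(\eta)\leq(Ks)^v/v!+(K\delta)^v$. Inserting this in \eqref{three} proves the lemma.
\end{proof}

\subsection{Flat matrices}

Call a symmetric $N\times N$ matrix $R$ \emph{flat} if $\|R_S\|_\op\leq\delta_{|S|}$ whenever $|S|\leq v_0$. Such a matrix satisfies
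\begin{equation}\label{flatsparse}
|Rz|\leq5\delta|z|\qquad\text{for sparse }z .
\end{equation}
To see this, cut $z$ into three pieces and $\{1,\ldots,N\}$ into at most $6d/v_0$ blocks, each with at most $v_0/2$ indices. For a symmetric matrix $Q$ with $\|Q\|_\op\leq1$, define its \emph{defect}
\[
s(Q)=\min\big\{\|L\|_\HS^2\,:\,Q-L\text{ is flat},\ \|L\|_\op\leq3\big\}\leq\|Q\|_\HS^2 .
\]
The next lemma detects a large defect by a linear test taken from a short list. Its proof is an energy increment argument, as in the weak regularity lemma of Frieze and Kannan \cite{FK}, modified to keep the operator norm of the test small.

\begin{lemma}\label{tests}
There are countably many symmetric matrices $Z_i$ and numbers $\ell_i$, depending only on $d$ and $\delta$, with $\|Z_i\|_\op\leq2\delta$ and $\sum_ie^{-\ell_i}\leq2$, such that every symmetric $Q$ with $\|Q\|_\op\leq1$ satisfies, for some $i$,
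\[
d\,\langle Z_i,Q\rangle_\HS\geq\ell_i+\frac{c\,d}{\log d}\big(s(Q)+\|Z_i\|_\HS^2\big).
\]
\end{lemma}

\begin{proof}
For each set of $v\leq v_0$ coordinates, choose a $\frac14$-net of at most $9^v$ points in the corresponding unit sphere. A \emph{letter} is a triple $(v,z,\pm)$, with $z$ in one of these nets. Its cost is $v\log(400d/v)$. There are at most $2(18ed/v)^v$ letters with a given $v$, so the sum of $e^{-\text{cost}}$ over all letters is at most $1/2$. The index $i$ will run over finite words, and $\ell_i$ is the total cost of the word. Then $\sum_ie^{-\ell_i}\leq2$.

Put $\lambda=16\delta^{-2}\log d$ and $\gamma_v=\min(\delta,\lambda\delta_v/2)$. For a symmetric matrix $Z$, let $\Pi$ be its spectral projection onto the eigenvalues in $[-\delta,\delta]$. The empty word gives $Z=0$, and appending $(v,z,\pm)$ replaces $Z$ by $Z\pm\gamma_v(\Pi z)(\Pi z)^T$. Only the block $\Pi Z\Pi$ changes, so $\|Z\|_\op\leq2\delta$ for all words.

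Given $Q$, we build a word greedily. Let $R=\Pi(Q-Z/\lambda)\Pi$. As long as some letter satisfies $\pm z\cdot Rz>\delta_v/2$, append it. This increases $d\langle Z,Q\rangle_\HS-\frac d{2\lambda}\|Z\|_\HS^2$ by at least
\[
d\Big(\frac{\gamma_v\delta_v}2-\frac{\gamma_v^2}{2\lambda}\Big)\geq\frac{d\gamma_v\delta_v}4=\min\Big(\frac{\delta^2\sqrt{vd}}4,\,2v\log d\Big)\geq v\log\frac{400d}v,
\]
where we used $v\leq\delta^5d$. That quantity is bounded, so the procedure stops, at a word $i$ with $d\langle Z_i,Q\rangle_\HS\geq\ell_i+\frac d{2\lambda}\|Z_i\|_\HS^2$. At that point $R$ is flat, by the choice of the nets. The matrix $L=Q-R=(Q-\Pi Q\Pi)+\Pi Z_i\Pi/\lambda$ has operator norm at most $3$. Since $\mathcal I_N-\Pi$ has rank at most $\|Z_i\|^2_\HS/\delta^2$, we also have $\|L\|_\HS\leq3\|Z_i\|_\HS/\delta$. Hence $s(Q)\leq C\|Z_i\|_\HS^2$.
\end{proof}

\section{Adding one row}

\subsection{The characteristic function of a row}

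Call an integer $D$ \emph{likely} if $\P(|x_1|^2=D)\geq d^{-5}$. By Hoeffding's inequality, $D=\sigma^2d+O(\sqrt{d\log d})$ in that case. Fix a likely $D$. In this section $x$ and $y$ denote two independent rows, each conditioned to have squared norm $D$, unless we say otherwise. We put
\[
\bar x=\sqrt{d/D}\,x,\qquad\bar y=\sqrt{d/D}\,y,\qquad z=(\bar x,\bar y)\in\R^N .
\]
All the estimates are uniform in $D$. We first expand the law of $z$ around the Gaussian law, coordinate by coordinate. Expansions of this form also appear as corrections to expectation propagation \cite{OPW}.

\begin{lemma}\label{local}
There are constants $K_0$ (of type $K$) and $\e_1>0$, a complex measure $\mu$ on $[-1,1]^2$ with $\int e^{d|\tau|^2/K_0}|\mu|(d\tau)\leq K_0$, and entire functions $h_{\tau,j}$ with
\begin{equation}\label{hbounds}
|h_{\tau,j}(u)|\leq K\big(|\tau||u|^2+|u|^4\big)e^{|u|^2},\qquad|h^{(r)}_{\tau,j}(u)|\leq K\big(|\tau|^{1/2}+|u|\big)^{(4-r)_+}e^{|u|^2}
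\end{equation}
for $1\leq r\leq12$, such that the following holds. If
\[
F(u)=\int\sum_{|S|\leq v_0}\ \prod_{j\in S}h_{\tau,j}(u_j)\,\mu(d\tau),\qquad u\in\CC^N,
\]
then $\E e^{iu\cdot z}-e^{-u\cdot u/2}F(u)$ is negligible for $|u|\leq\e_1\sqrt d$.
\end{lemma}

\begin{proof}
We first obtain the statement with the sum running over all $S$. If $\xi^2$ is constant, then $\xi$ is a random sign. In that case we let $\mu$ be the Dirac mass at $0$ and take $h(u)=e^{u^2/2}\cos u-1$.

Otherwise, reweight the law of $\xi$ by $e^{\lambda\xi^2}$, with $\lambda=o(1)$, to get a variable $\xi'$ with $\E\xi'^2=D/d$. This does not change the conditioned law of a row. Let $g$ be the span of $\xi^2$, and put
\[
\psi(u,\tau)=\E\exp\big(iu\sqrt{d/D}\,\xi'+i\tau(\xi'^2-D/d)\big).
\]
Fourier inversion in $|x|^2$ gives, for $u\in\CC^d$,
\[
\E e^{iu\cdot\bar x}=\int_{-\pi/g}^{\pi/g}\prod_{j=1}^d\psi(u_j,\tau)\,d\tau\Big/\int_{-\pi/g}^{\pi/g}\psi(0,\tau)^d\,d\tau .
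\]
On this interval $|\psi(0,\tau)|\leq e^{-\tau^2/K}$. The denominator is at least $1/(K\sqrt d)$, by the one-dimensional local limit theorem at the mean. By symmetry of $\xi$, the function $\psi$ is even in $u$, so $|\psi(u,\tau)-\psi(0,\tau)|\leq e^{K|u|^2}-1$. We shall use twice the elementary inequality
\begin{equation}\label{elem}
a+e^b-1\leq e^{a-1+2b}\qquad(0\leq a\leq1,\ b\geq0).
\end{equation}
Here it shows that the integrand is at most $\exp(-d\tau^2/K+K|u|^2)$. So, for $|u|\leq\e_1\sqrt d$ with $\e_1$ small, we may restrict $\tau$ at negligible cost to a fixed interval around $0$ on which $|\psi(0,\tau)|\geq1/2$. On that interval, set
\[
1+h_\tau(u)=e^{u^2/2}\psi(u,\tau)/\psi(0,\tau).
\]
The function $h_\tau$ is even, $h_\tau(0)=0$ and $h_\tau''(0)=O(\tau)$. Moreover $h_\tau$ and its first twelve derivatives are at most $Ke^{|u|^2}$. This gives \eqref{hbounds}. We use one variable $\tau_1$ for $\bar x$ and another one $\tau_2$ for $\bar y$. The measure $\mu$ has density $\psi(0,\tau_1)^d\psi(0,\tau_2)^d$ divided by the square of the denominator above.

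Finally, in both cases the terms with $|S|>v_0$ have total modulus at most
\[
e^{-v_0}\prod_j\big(1+e|h_{\tau,j}(u_j)|\big)\leq e^{-v_0+K|u|^2},
\]
and their contribution is negligible if $\e_1$ is small.
\end{proof}

\subsection{Typical matrices}

Given an admissible $k\times k$ matrix, the columns $b\in\Z^k$ that extend it to an admissible matrix form a coset of a lattice $\mathbb L_k$. Let $\nu_k$ be the covolume of $\mathbb L_k$, and let $\Lambda_k=\{\theta:\theta\cdot\mathbb L_k\subset2\pi\Z\}$. In the mixed case, $\mathbb L_k=\Z^k$. In the odd case, for $k\geq1$,
\[
\mathbb L_k=\{b\in2\Z^k:b_1\equiv\cdots\equiv b_k\ ({\rm mod}\ 4)\},\qquad\Lambda_k=\Big\{\theta\in\tfrac\pi2\Z^k:\sum_a\theta_a\in\pi\Z\Big\},
\]
and $\nu_k=2\cdot4^{k-1}$. With $\nu_0=1$, we have $\nu=\prod_{k<n}\nu_k$ in both cases.

For a $k\times d$ matrix $A$ of rank $k$, let $U_A$ be the matrix obtained by applying the Gram--Schmidt procedure to its rows. Put $\varphi(u,\tau)=\E e^{iu\xi+i\tau\xi^2}$ and $r_0=\e_1/K$, with $K$ large. The constant $c_1$ below is provided by the proof of Lemma \ref{typical}, and $\e>0$ is then chosen small in terms of $c_1$ and $\e_1$. We call a matrix with entries in the support of $\xi$ \emph{typical} if, for each $k\geq1$, the matrix $A$ formed by its first $k$ rows satisfies:
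\begin{itemize}
\item[(T1)] $\|AA^T-\sigma^2d\,\mathcal I_k\|_\op\leq\sigma^2d/2$;
\item[(T2)] $|U_Aw|\leq\delta|w|$ for all sparse $w$;
\item[(T3)] $\sum_{j=1}^d\big(1-|\varphi((A^T\theta)_j,\tau)|\big)\geq c_1d$ whenever $\dist(\theta,\Lambda_k)\geq r_0$ and $\tau\in\R$;
\item[(T4)] the projection of the last row $x$ of $A$ onto the span of the other rows has norm at most $\e|x|$, and the last row $e$ of $U_A$ satisfies $\|e\|_{\ell^4}^4\leq K/d$.
\end{itemize}

\begin{lemma}\label{typical}
The (unconditioned) matrix $\X$ is typical with probability at least $1-Ce^{-c\sqrt d}$.
\end{lemma}

\begin{proof}
Fact 1 gives (T1). With a union bound, it also shows that every submatrix with $v_0$ columns has norm at most $K\delta^2\sqrt d$, which gives (T2). Let $P$ be a projection of rank less than $n$ and $x$ an unconditioned row. The functions $|Px|$ and $\|x-Px\|_{\ell^4}$ are convex and $1$-Lipschitz, with means at most $K\sqrt n$ and $Kd^{1/4}$. So Fact 1 gives (T4) as well.

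For fixed $(\theta,\tau)$, the terms in (T3) are independent, identically distributed and lie in $[0,1]$. By Hoeffding's inequality and a net of $d^{Cn}$ points modulo $2\pi$, it suffices to bound their mean below by a positive constant. Let $\alpha,\alpha'$ be two independent columns of $A$. Summing over the values $j,j'$ of $\xi$, we have
\begin{equation}\label{spread}
K\big(1-|\varphi(u,\tau)|\big)\geq\sum_{j,j'}\dist\big(u(j-j')+\tau(j^2-j'^2),2\pi\Z\big)^2 .
\end{equation}

In the mixed case the differences $j-j'$ generate $\Z$. Applying \eqref{spread} to $u$ and $u'$ and subtracting the phases, we get $K(2-|\varphi(u,\tau)|-|\varphi(u',\tau)|)\geq1-\cos(u-u')$. So $K$ times the mean is at least
\[
1-\E\cos((\alpha-\alpha')\cdot\theta)=1-\prod_a\varphi(\theta_a,0)^2\geq1-e^{-r_0^2/K}.
\]

In the odd case, the terms $j'=-j$ of \eqref{spread} give $K(1-|\varphi(u,\tau)|)\geq1-\cos2u$. So $K$ times the mean is at least $1-\prod_a\varphi(2\theta_a,0)$. If $\dist(\theta,\frac\pi2\Z^k)\geq r_0$, this product is at most $e^{-r_0^2/K}$. If not, $\theta$ is within $r_0$ of a point of $\frac\pi2\Z^k\setminus\Lambda_k$. Then an odd number of the factors are negative, and so is the product.
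\end{proof}

\subsection{A Gaussian representation}

A \emph{pair of order $k$} consists of two typical $k\times d$ matrices $A,B$ with the same Gram matrix $M$. Fix such a pair, with $0\leq k<n$, and put $m=d-k$. Define the $N\times N$ matrices
\[
Q=\begin{pmatrix}0&U_A^TU_B\\U_B^TU_A&0\end{pmatrix},\qquad W=\begin{pmatrix}U_A^TU_A&U_A^TU_B\\U_B^TU_A&U_B^TU_B\end{pmatrix}.
\]
The \emph{defect} of the pair is $s=s(Q)\leq2k$. For $t\in[\frac34,\frac32]$ and $\vartheta,g\in\R^k$, put
\[
u=u(\vartheta,g)=\Big(U_A^T\big(\vartheta-\tfrac i2\sqrt t\,g\big),\ U_B^T\big(-\vartheta-\tfrac i2\sqrt t\,g\big)\Big)\in\CC^N .
\]
Give $(\vartheta,g)$ the probability density proportional to
\begin{equation}\label{gaussdens}
e^{-|g|^2/2-u\cdot u/2}=e^{-|\vartheta|^2-(2-t)|g|^2/4},
\end{equation}
and let $G_0\in\R^{2k}$ be the standardized version of $(\vartheta,g)$. Then $u$ is Gaussian, with pseudo-covariance $-Q-\kappa_tW$, where $\kappa_t=(t-1)/(2-t)$. We define
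\[
\Phi_t(\zeta)=\E F(u+\zeta),\qquad\mathcal N(\zeta)=\sum_j\min(|\zeta_j|^4,|\zeta_j|^2),\qquad\Theta(t)=e^{d(t-1)^2/100}.
\]
We write $\nabla^{r,r}$ for the array of derivatives of order $2r$ with $r$ indices in each half of $\{1,\ldots,N\}$. We also set
\[
\gamma=(d^{-1}+s^3)^{1/2}.
\]

\begin{prop}\label{Phi}
For all $\zeta\in\CC^N$,
\begin{align}
\E\big[|F(u+\zeta)|\,e^{|G_0|^2/4}\big]&\leq K\exp\big(Kk+K|\zeta|^2\big),\label{tail}\\
|\Phi_t(\zeta)|&\leq K\exp\big(Ks+Kk(t-1)^2+K\mathcal N(\zeta)\big).\label{size}
\end{align}
If $s\leq2$, then the Hilbert--Schmidt norms at $\zeta=0$ of
\begin{equation}\label{deriv}
\nabla^{1,1}\Phi_t,\qquad\nabla^{2,2}\Phi_t,\qquad\nabla^{3,3}\Phi_t,\qquad\nabla^j\Phi_t\quad(j\leq12)
\end{equation}
are at most $K\Theta(t)$ times $\gamma$, $1$, $d^{1/2}$ and $d^{j/8}$ respectively.
\end{prop}

\begin{proof}
By \eqref{hbounds} and Young's inequality, there is a constant $K_1$ such that
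\[
|h_{\tau,j}(x+\zeta_j)|\leq\big(b_j+K_1|x|^4\big)e^{K_1|x|^2},\qquad b_j=\frac{|\tau|^2}{4a_0K_0}+K_1|\zeta_j|^4e^{K_1|\zeta_j|^2}.
\]
We have $\prod_j(1+a_0b_j)\leq\exp\big(d|\tau|^2/(2K_0)+K\mathcal N(\zeta)\big)$, which we can integrate against $|\mu|$.

The left side of \eqref{tail} equals $2^k\,\E|F(\sqrt2u+\zeta)|$. By (T2), Lemma \ref{product} applies with $\eta=\sqrt2u$ and $\eta^S=0$. This proves \eqref{tail}, which also shows that $\Phi_t$ is entire.

Now write $Q=R+L$, with $R$ flat, $\|L\|_\op\leq3$ and $\|L\|_\HS^2=s$. By (T2) and \eqref{flatsparse}, a sparse unit vector $w$ satisfies $w\cdot|L|w\leq|Lw|\leq6\delta$ and $w\cdot Ww\leq2\delta^2$. Take
\[
\eta=\eta[-L]+\eta[-\kappa_tW],\qquad\eta^S=\eta[-R_S],
\]
the three vectors being independent. Then $x^S=\eta^S+\eta_S$ has the same pseudo-covariance as $u_S$. By Fact 3, we may replace $u_S$ by $x^S$ in the term of $\Phi_t$ indexed by $S$. Since $W_{jj}\leq1$ and $\tr W=2k$,
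\[
\sum_j(\E|\eta_j|^2)^2=\sum_j\big(|L|_{jj}+|\kappa_t|W_{jj}\big)^2\leq2s+Kk(t-1)^2 .
\]
So Lemma \ref{product} gives \eqref{size}.

Next, differentiate $r_j\geq1$ times in $\zeta_j$ for each $j$ in a set $J$, with $\sum r_j\leq12$. Only the sets $S\supset J$ contribute. Put $\omega_j=d^{-1/2}+|L|_{jj}$, so that $\E|x_j^S|^2\leq(|S|^{1/2}+\sqrt d\,|\kappa_t|)\,\omega_j$. By \eqref{hbounds},
\[
\Big\|\prod_{j\in J}h^{(r_j)}_{\tau,j}(x^S_j)\Big\|_{L^2}\leq K2^{|S\setminus J|}\big(1+\sqrt d\,|\tau|+\sqrt d\,|t-1|\big)^{18}\prod_{j\in J}\omega_j^{(4-r_j)_+/2}.
\]
Use the Cauchy--Schwarz inequality, and apply Lemma \ref{product} to the sets $S\setminus J$. This is allowed because $\delta_{v+12}\leq4\delta_v$ for $v\geq1$. For $s\leq2$, it follows that the derivative at $0$ is at most $K\Theta(t)\prod_{j\in J}\omega_j^{(4-r_j)_+/2}$. When we square and sum over the indices, a coordinate differentiated once, twice, three times, or at least four times contributes respectively
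\[
\sum_j\omega_j^3\leq K\gamma,\qquad\sum_j\omega_j^2\leq K,\qquad\sum_j\omega_j\leq K\sqrt d,\qquad\sum_j1=2d .
\]
The bounds for \eqref{deriv} follow.
\end{proof}

We now link $\Phi_t$ to the extensions of the pair. Appending $x$ to $A$ and $y$ to $B$ gives equal Gram matrices exactly when $Ax=By$. On this event we write
\[
\beta=U_A\bar x=U_B\bar y,\qquad\varrho^2=d-|\beta|^2,\qquad\bar x=U_A^T\beta+\varrho e,\qquad\bar y=U_B^T\beta+\varrho f .
\]
Thus $e$ and $f$ are the new Gram--Schmidt vectors. They are unit vectors in the $m$-dimensional spaces $\ker A$ and $\ker B$. If $\bar x$ were uniform on the sphere of radius $\sqrt d$, then $\beta$ would have the density
\[
p_k(\beta)=\frac{\Gamma(d/2)}{\pi^{k/2}\Gamma(m/2)}\,d^{1-d/2}\varrho^{m-2}.
\]
A cell of $\mathbb L_k$ has volume $V=\nu_k\det(DM/d)^{-1/2}\geq d^{-k}$ in the coordinates $\beta$. Let $\mathcal E$ be the event $\{Ax=By,\ |\beta|\leq\e\sqrt d\}$. For a function $G$ of $(x,y)$, define
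\[
T[G]=\E\Big[\frac{\1_{\mathcal E}\,G}{Vp_k(\beta)}\Big],\qquad T_t[G]=\frac{(2\pi(2-t))^{k/2}}V\,\E\big[\1_{\mathcal E}\,e^{t|\beta|^2/2}G\big],\qquad\Psi=T[1].
\]

Let $I=[\frac34,\frac54]$, and let $\chi$ be an independent chi-square variable with $m-2$ degrees of freedom. Writing out the density of $\chi/\varrho^2$, we find
\begin{equation}\label{mixture}
T\Big[\E_\chi\big[G(\chi/\varrho^2,x,y)\,;\,\chi/\varrho^2\in I\big]\Big]=\int_If_k(t)\,T_t[G(t,x,y)]\,dt,
\end{equation}
where
\[
f_k(t)=\frac{m-2}{dt}\,\big(t(2-t)\big)^{-k/2}\,\frac{(d/2)^{d/2}}{\Gamma(d/2)}\,t^{d/2-1}e^{-td/2}.
\]
By Stirling's formula, $f_k(t)\leq K\sqrt d\,e^{-d(t-1)^2/8}$ on $I$, so $\int_If_k\Theta^2\,dt\leq K$. On $\mathcal E$, the event $\chi/\varrho^2\notin I$ has negligible probability. In particular,
\begin{equation}\label{mixture2}
T[G]\leq2\int_If_k(t)\,T_t[G]\,dt\qquad\text{for }G\geq0 .
\end{equation}

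\begin{prop}\label{repr}
For $t\in I$ and $\zeta$ in the complexification of $\ker A\oplus\ker B$,
\[
T_t[e^{i\zeta\cdot z}]=e^{-\zeta\cdot\zeta/2}\,\Phi_t(\zeta)+O\big(e^{-cd+K|\zeta|^2}\big).
\]
\end{prop}

\begin{proof}
We start with a smoother cutoff in $\beta$, and then return to $\mathcal E$.

\step1{Fourier inversion}
Let $t\in[\frac34,\frac32]$ and $|\zeta|\leq\e\sqrt d$. Put $E_t(\beta)=\E[e^{\sqrt t\,g\cdot\beta};|g|\leq4\e\sqrt d\,]$, with $g$ standard Gaussian in $\R^k$. The vector $Ax-By$ always lies in $\mathbb L_k$, so $\1_{\{Ax=By\}}$ is the average of $e^{i\theta\cdot(Ax-By)}$ over $\R^k/\Lambda_k$. Change variables so that $\theta\cdot(Ax-By)=\vartheta\cdot(U_A\bar x-U_B\bar y)$. By (T1), $|\vartheta|$ is comparable to $\sqrt d\,|\theta|$. Writing $\beta=\frac12(U_A\bar x+U_B\bar y)$, we obtain
\begin{equation}\label{inversion}
\frac1V\,\E\big[\1_{\{Ax=By\}}E_t(\beta)e^{i\zeta\cdot z}\big]=(2\pi)^{-3k/2}\iint_{|g|\leq4\e\sqrt d}e^{-|g|^2/2}\,\E e^{i(u(\vartheta,g)+\zeta)\cdot z}\,dg\,d\vartheta .
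\end{equation}

Suppose that $\dist(\theta,\Lambda_k)\geq r_0$. The expectation over $y$ is at most $e^{K\e d}$ in modulus. By Fourier inversion in $|x|^2$, the expectation over $x$ is at most
\[
d^5\sup_\tau\prod_j\big|\varphi\big((A^T\theta)_j+u'_j,\tau\big)\big|,
\]
where $u'$ is a complex vector with $|u'|\leq K\e\sqrt d$. Adding $u_j'$ changes $\varphi$ by at most $e^{K|u'_j|}-1$. By \eqref{elem} and (T3), the product is thus at most $e^{-c_1d+K\e d}$. This region is therefore negligible.

In the remaining region we may take $|\theta|<r_0$, and then $|u+\zeta|\leq\e_1\sqrt d$. Since $u\cdot\zeta=0$, Lemma \ref{local} lets us replace the expectation by $e^{-u\cdot u/2-\zeta\cdot\zeta/2}F(u+\zeta)$. This produces the weight \eqref{gaussdens}. Outside the region we have $|G_0|\geq c\sqrt d$, so \eqref{tail} lets us extend the integral to all of $\R^{2k}$. Hence \eqref{inversion} equals
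\[
(2\pi(2-t))^{-k/2}e^{-\zeta\cdot\zeta/2}\Phi_t(\zeta)+O\big(e^{-cd+K|\zeta|^2}\big).
\]

\step2{the sharp cutoff}
For $|\beta|\leq\e\sqrt d$, we have $E_t(\beta)=e^{t|\beta|^2/2}(1+O(e^{-cd}))$. For all $\beta$, $\log E_t(\beta)$ is an even convex function of $\sqrt t\,|\beta|$. Hence $E_t(\beta)/E_{3/2}(\beta)$ is at most $1$ and decreases with $|\beta|$. For $t\leq\frac43$, this ratio is negligible at $|\beta|=\e\sqrt d$, and therefore also beyond. It follows that
\[
\big|E_t(\beta)-\1_{\{|\beta|\leq\e\sqrt d\}}e^{t|\beta|^2/2}\big|\leq Ce^{-cd}E_{3/2}(\beta).
\]
By Step 1 with $\zeta=0$, the weight $E_{3/2}$ has total mass at most $e^{Kn}$. Also $|e^{i\zeta\cdot z}|\leq e^{2\sqrt d|\zeta|}$. This proves the proposition for $t\in[\frac34,\frac43]$ and $|\zeta|\leq\e_2\sqrt d$, if $\e_2$ is a small enough constant.

\step3{large $\zeta$}
Let $t\in I$ and $|\zeta|>\e_2\sqrt d$. Hoeffding's lemma gives $\E|e^{i\zeta\cdot z}|^{16}\leq d^{10}e^{K|\zeta|^2}$, and Step 2 gives $T_{4/3}[1]\leq e^{Kn}$. By H\"older's inequality with exponents $16$ and $\frac{16}{15}$, we get $|T_t[e^{i\zeta\cdot z}]|\leq d^{Kn}e^{K|\zeta|^2}$. The main term obeys the same bound by \eqref{tail}. After increasing $K$ by one, both are absorbed in the error term.
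\end{proof}

We draw two consequences. The first holds for any defect.

\begin{lemma}\label{tilt}
For every $d\times d$ matrix $Z$ with $\|Z\|_\op\leq10\delta$,
\[
T\big[\exp(d\,e\cdot Zf)\big]\leq C\exp\big(Cs+C\|Z\|_\HS^2\big).
\]
\end{lemma}

\begin{proof}
On $\mathcal E$ we have $1\leq d/\varrho^2\leq2$. So it suffices to bound $T[\exp(\varrho^2e\cdot Zf)]$ for $\|Z\|_\op\leq20\delta$. Multiply $Z$ on the left and on the right by the projections onto $\ker A$ and $\ker B$. Then put $\widehat Z=\big(\begin{smallmatrix}0&Z\\Z^T&0\end{smallmatrix}\big)$ and $\zeta=\eta[-\widehat Z]$, so that $\exp(\varrho^2e\cdot Zf)=\E_\zeta e^{i\zeta\cdot z}$. We have
\[
\E e^{-\zeta\cdot\zeta}\leq e^{K\|Z\|_\HS^2},\qquad\E e^{2K\mathcal N(\zeta)}\leq Ce^{C\|Z\|_\HS^2},\qquad\E e^{K|\zeta|^2}\leq e^{C\sqrt d\,\|Z\|_\HS}.
\]
The first bound holds because $\zeta\cdot\zeta$ is real and $\tr\widehat Z=0$. The second follows from Fact 1: the function $\sqrt{\mathcal N}$ is $2$-Lipschitz, $\zeta$ has size at most $20\delta$, and $\E\mathcal N(\zeta)\leq3\|\widehat Z\|^2_\HS$. The third uses $\tr|\widehat Z|\leq2\sqrt d\,\|Z\|_\HS$.

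Now average Proposition \ref{repr} over $\zeta$, using \eqref{size} and the Cauchy--Schwarz inequality. The error term contributes at most $Ce^{-cd+C\sqrt d\|Z\|_\HS}\leq Ce^{C'\|Z\|^2_\HS}$. We conclude with \eqref{mixture2}.
\end{proof}

For a unit vector $e$ of an $m$-dimensional space, let $Y_r(e)$ be the traceless part of $e^{\otimes r}$. Then $\langle Y_r(e),Y_r(e')\rangle=P_r(e\cdot e')$, where
\[
P_1(c)=c,\qquad P_2(c)=c^2-\frac1m,\qquad P_3(c)=c^3-\frac{3c}{m+2}.
\]
Define the tensors $\Gamma_r=m^r\,T[Y_r(e)\otimes Y_r(f)]$.

\begin{lemma}\label{harmonic}
If $s\leq2$, then $\|\Gamma_1\|_\HS\leq C\gamma$, $\|\Gamma_2\|_\HS\leq C$ and $\|\Gamma_3\|_\HS\leq C\sqrt d$. Moreover, for $r\leq3$ and every tensor $\Gamma$,
\begin{equation}\label{second}
T\big[\langle\Gamma,Y_r(e)\otimes Y_r(f)\rangle^2\big]\leq Cd^{-3r/2}\|\Gamma\|_\HS^2 .
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{repr} and Cauchy's estimates,
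\[
T_t[I_j(\mathsf f)]=i^{-j}\langle\mathsf f,\nabla^j\Phi_t(0)\rangle+O(e^{-cd})\|\mathsf f\|_\HS
\]
for symmetric tensors $\mathsf f$ of order $j\leq12$ over $\ker A\oplus\ker B$. We may assume that $\Gamma$ lies in the span of the tensors $Y_r(e)\otimes Y_r(f)$. Then $P=\varrho^{2r}\langle\Gamma,Y_r(e)\otimes Y_r(f)\rangle$ is a homogeneous harmonic polynomial in $(\varrho e,\varrho f)$. By Fact 4, it is $I_{2r}$ of the symmetrization of $\Gamma$. Hence
\[
|T_t[P]|\leq\big(\|\nabla^{r,r}\Phi_t(0)\|_\HS+Ce^{-cd}\big)\|\Gamma\|_\HS,\qquad T_t[P^2]\leq C\Theta(t)\,d^{r/2}\|\Gamma\|_\HS^2,
\]
where the second bound uses the product formula and Proposition \ref{Phi}. Together with \eqref{mixture2}, the second bound gives \eqref{second}. Applying \eqref{mixture} to $G=t^rP$ gives
\[
m^{-r}\,\E[\chi^r]\,\langle\Gamma,\Gamma_r\rangle=\int_If_k(t)\,t^r\,T_t[P]\,dt+O(e^{-cd})\|\Gamma\|_\HS .
\]
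The bounds on $\Gamma_r$ now follow from Proposition \ref{Phi}.
\end{proof}

\subsection{The approximate martingale}

The next proposition is the heart of the proof. It holds up to $O(d^{-2})$ because two terms of order $1/d$ cancel.

\begin{prop}\label{expansion}
Let $s\leq2$. Let $(A',B')$ be a pair of order $k+1<n$ that extends $(A,B)$, with new Gram--Schmidt vectors $e_*,f_*$. Let $\Psi'$ be the analogue of $\Psi$ for $(A',B')$, with the same $D$. Put $\Delta_r=\langle\Gamma_r,Y_r(e_*)\otimes Y_r(f_*)\rangle$. Then $|\Delta_2|+|\Delta_3|\leq C/d$, and
\[
\Psi'=\Psi+\lambda_1\Delta_1+\lambda_2\Delta_2+\lambda_3\Delta_3+O(d^{-2}),
\]
where $\lambda_1,\lambda_2,\lambda_3\in[0,2]$ depend only on $m$.
\end{prop}

\begin{proof}
By \eqref{mixture} and Proposition \ref{repr}, $\Psi'=\int_If_{k+1}(t)\Phi'_t(0)\,dt$ up to a negligible error. Here $\Phi_t'$ is the function attached to $(A',B')$.

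\step1{an expansion in Hermite polynomials}
The Gaussian vector attached to $(A',B')$ is $u+(w_1e_*,w_2f_*)$. Here $w_{1,2}=\pm\vartheta_0-\frac i2\sqrt t\,g_0$, and $(\vartheta_0,g_0)$ is independent of $u$, with density $\frac{\sqrt{2-t}}{2\pi}e^{-g_0^2/2-w\cdot w/2}$. By \eqref{tail} for $(A',B')$, we may restrict to $|w|\leq c\sqrt d$ at negligible cost. Put
\[
G(w)=e^{(1-t)w\cdot w/(2t)}\,\Phi_t(w_1e_*,w_2f_*).
\]
Since $e^{-g_0^2/2-w\cdot w/(2t)}=e^{-\vartheta_0^2/t-g_0^2/4}$, we obtain
\[
\Phi'_t(0)=\sqrt{t(2-t)}\ \widetilde\E\big[G(w);|w|\leq c\sqrt d\,\big]+O(e^{-cd}).
\]
Under $\widetilde\E$, the variable $w_1$ is a rotation invariant complex Gaussian with $\widetilde\E|w_1|^2=t$, and $w_2=-\overline{w_1}$.

By \eqref{size} and (T4), for all $w\in\CC^2$,
\[
|G(w)|\leq C\Theta(t)\exp\Big(\frac{|1-t|\,|w|^2}{2t}+\frac{K|w|^4}d\Big).
\]
Put $\rho=(|t-1|+d^{-1/2})^{1/2}$. Cauchy's estimates on the ball of radius $2/\rho$ show that the Taylor coefficients of $G$ of degree $j\leq7$ are $O(\Theta\rho^j)$. They also show that the remainder after degree $7$ is $O(\Theta\rho^8|w|^8)$ for $|w|\leq1/\rho$. For $1/\rho\leq|w|\leq c\sqrt d$ with $c$ small, the displayed bound shows that the remainder is $O(\Theta\rho^8|w|^8e^{|w|^2/(4t)})$. Under $\widetilde\E$ the density is proportional to $e^{-|w|^2/(2t)}$, so the remainder contributes $O(\Theta\rho^8)=O(\Theta^2d^{-2})$.

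By Proposition \ref{repr}, the coefficient of $(iw_1/\sqrt t)^j(iw_2/\sqrt t)^l$ in $G$ is, up to a negligible error,
\[
\frac1{j!\,l!}\,T_t\big[H_j(\sqrt t\,e_*\cdot\bar x)\,H_l(\sqrt t\,f_*\cdot\bar y)\big].
\]
The mean of this monomial under $\widetilde\E$ is $j!\,\1_{\{j=l\}}$. Moreover $\sqrt{t(2-t)}\,f_{k+1}(t)=\frac{m-3}{m-2}f_k(t)$. Therefore
\begin{equation}\label{edge}
\Psi'=\frac{m-3}{m-2}\sum_{r=0}^3\frac{J_r}{r!}+O(d^{-2}),
\end{equation}
where
\[
J_r=\int_If_k(t)\,T_t\big[H_r(\sqrt t\,e_*\cdot\bar x)\,H_r(\sqrt t\,f_*\cdot\bar y)\big]\,dt=O(d^{-r/2}).
\]

\step2{from Hermite polynomials to spherical harmonics}
Put $a=e_*\cdot e$ and $b=f_*\cdot f$. By \eqref{mixture}, $J_r$ equals $T\big[\E_\chi[H_r(\sqrt\chi a)H_r(\sqrt\chi b)]\big]$ up to a negligible error. The first three moments of $\chi$ are $m-2$, $(m-2)m$ and $(m-2)m(m+2)$. So, for $r=1,2,3$, the inner expectation equals respectively
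\begin{gather*}
(m-2)\,ab,\qquad(m-2)m\,P_2(a)P_2(b)+\frac2m,\\
(m-2)m(m+2)\,P_3(a)P_3(b)+\frac{18(m-2)}{m+2}\,ab .
\end{gather*}
Since $\Delta_r=m^rT[P_r(a)P_r(b)]$, we have, up to negligible errors, $J_0=\Psi$ and
\[
J_1=\frac{m-2}m\Delta_1,\qquad J_2=\frac{m-2}m\Delta_2+\frac{2\Psi}m,\qquad J_3=\frac{m^2-4}{m^2}\Delta_3+\frac{18(m-2)}{m(m+2)}\Delta_1 .
\]
Lemma \ref{tilt} gives $\Psi\leq C$, so the bounds on $\Delta_2$ and $\Delta_3$ follow from $J_r=O(d^{-r/2})$. Finally, the coefficient of $\Psi$ in \eqref{edge} is
\[
\frac{m-3}{m-2}\Big(1+\frac1m\Big)=1-\frac3{m(m-2)}.\qedhere
\]
\end{proof}

Now fix likely values $D_1,\ldots,D_n$. A superscript $(a)$ indicates that an object is defined with $D=D_a$. For a pair of order $k$, set
\[
\Sigma(A,B)=\sum_{a=k+1}^n\big(\Psi^{(a)}-1\big).
\]
This vanishes when $k=n$. It also vanishes when $k=0$, because then $\Psi^{(a)}=1$. Below, $(A',B')$ is obtained by appending $(x,y)$, and $\1_{\rm typ}$ is the indicator that $A'$ and $B'$ are both typical.

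\begin{prop}\label{onestep}
Let $(A,B)$ be a pair of order $k<n$ with $s\leq2$, and let $Z$ be a $d\times d$ matrix with $\|Z\|_\op\leq4\delta$. Then
\[
T^{(k+1)}\Big[\1_{\rm typ}\,e^{\Sigma(A',B')+d\,e\cdot Zf}\Big]\leq\exp\Big(\Sigma(A,B)+C\frac nd\gamma^2+C\gamma\|Z\|_\HS+C\|Z\|_\HS^2\Big).
\]
\end{prop}

\begin{proof}
Write $T=T^{(k+1)}$ and $\Psi=\Psi^{(k+1)}$. By Proposition \ref{expansion}, on typical extensions,
\[
\Sigma(A',B')+d\,e\cdot Zf=\Sigma(A,B)-(\Psi-1)+X_1+X_2+O(n/d^2),
\]
where $X_1=d\,e\cdot Z'f$ and
\[
Z'=Z+\frac{\lambda_1}d\sum_{a>k+1}\Gamma_1^{(a)},\qquad X_2=\sum_{a>k+1}\ \sum_{r=2,3}\lambda_r\big\langle\Gamma_r^{(a)},Y_r(e)\otimes Y_r(f)\big\rangle .
\]
On typical extensions we also have $|X_2|\leq Cn/d\leq1$. Hence, for an absolute constant $C$,
\[
\1_{\rm typ}\,e^{X_1+X_2}\leq1+X_1+X_2+CX_1^2e^{|X_1|}+CX_2^2 .
\]
This inequality holds on all of $\mathcal E$, because its right side is never negative.

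By Lemma \ref{harmonic}, $\|Z'\|_\HS\leq\|Z\|_\HS+C\gamma n/d$ and $\|Z'\|_\op\leq5\delta$. Since $T[Y_r(e)\otimes Y_r(f)]=m^{-r}\Gamma_r^{(k+1)}$, the same lemma gives
\[
|T[X_1]|\leq C\gamma\|Z'\|_\HS,\qquad|T[X_2]|\leq Cn/d^2,\qquad T[X_2^2]\leq Cn^2/d^3 .
\]
If $Z'\neq0$, put $\lambda=\min(1,\|Z'\|_\HS/\delta)$. Then $X_1^2e^{|X_1|}\leq\lambda^2e^{2|X_1|/\lambda}$. Lemma \ref{tilt}, applied to $\pm2Z'/\lambda$, therefore gives
\[
T\big[X_1^2e^{|X_1|}\big]\leq C\|Z'\|_\HS^2\,e^{C\|Z'\|_\HS^2}.
\]
We add these bounds. Using $\Psi\leq e^{\Psi-1}$ and $e^{\Psi-1}\geq e^{-1}$, we get
\[
T\big[\1_{\rm typ}\,e^{X_1+X_2}\big]\leq\exp\big(\Psi-1+Cn/d^2+C\gamma\|Z'\|_\HS+C\|Z'\|_\HS^2\big).
\]
Since $\gamma^2\geq1/d$, the proposition follows.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm2}}

For $\mathbf D=(D_1,\ldots,D_n)$, let $\mathcal M_{\mathbf D}$ be the set of matrices in $\mathcal M$ with diagonal $\mathbf D$, and put $q=\nu p$. By revealing the rows of $\Sph$ one at a time, we see that $q(M)$ is the product over $0\leq k<n$ of the factors $Vp_k(\beta)$, with $D=D_{k+1}$.

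\step1{the mass of $q$}
We claim that, for every $\mathbf D$,
\begin{equation}\label{mass}
\sum_{M\in\mathcal M_{\mathbf D}}q(M)\leq1+Ce^{-cd}.
\end{equation}
Fix the leading $k\times k$ block $M_k$ of a matrix of $\mathcal M_{\mathbf D}$. By Poisson summation, the sum of $Vp_k(\beta)$ over all admissible next columns is at most
\[
\sum_{\theta\in\Lambda_k}\big|\Omega\big(\sqrt{D_{k+1}}\,|M_k^{1/2}\theta|\big)\big|,\qquad\Omega(r)=\Gamma(l+1)(2/r)^lJ_l(r),\quad l=\frac d2-1 .
\]
Here $J_l$ is the Bessel function, and $\Omega$ is the Fourier transform of the uniform law on the unit sphere.

We have $\Omega(r)=\prod_i(1-r^2/j_i^2)$, where the zeros satisfy $j_i>l$ and $\sum_ij_i^{-2}=1/(2d)$ \cite[Chapter XV]{Wat}. Thus $|\Omega(r)|\leq e^{-r^2/(2d)}$ for $r\leq l$. For $r\geq l$, the bound $|J_l|\leq1$ gives $|\Omega(r)|\leq K\sqrt d\,(2l/(er))^l$. The argument of $\Omega$ above is at least $d|\theta|/K$. So each term with $\theta\neq0$ is at most $Ce^{-cd}\min(1,(K/|\theta|)^l)$. For $r\geq1$, the ball of radius $r$ contains at most $(Kr)^k$ points of $\Lambda_k$. The terms with $\theta\neq0$ thus have a negligible sum, and \eqref{mass} follows by induction on $k$.

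\step2{the second moment}
Let $D_1,\ldots,D_n$ be likely. Conditionally on the diagonal being $\mathbf D$, let $P_*(M)$ be the probability that $\X$ is typical and $\W=M$. This function is supported in $\mathcal M_{\mathbf D}$. We claim that
\begin{equation}\label{chi}
\sum_{M\in\mathcal M_{\mathbf D}}\frac{P_*(M)^2}{q(M)}\leq1+C\frac{n^2}{d^2}.
\end{equation}
The left side is the sum, over the pairs of order $n$ with diagonal $\mathbf D$, of their conditional probability divided by $q(M)$. By (T4), the cutoff on $\beta$ in $\mathcal E$ holds at every row. So this sum is obtained by starting from the empty pair and applying the kernels $T^{(k+1)}[\1_{\rm typ}\,\cdot\,]$ for $k=0,\ldots,n-1$. Let $Q_k$ be the matrix $Q$ of the first $k$ rows, and put $s_*=\max_{k<n}s(Q_k)$.

For the pairs with $s_*\leq d^{-1/3}$, we have $\gamma^2\leq2/d$ at every step. Iterate Proposition \ref{onestep} with $Z=0$, recalling that $\Sigma$ vanishes at both ends. These pairs contribute at most $\exp(Cn^2/d^2)$.

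Next let $s_0=2^jd^{-1/3}$ with $j\geq0$, and consider the pairs with $s_0<s_*\leq2s_0$. By Lemma \ref{tests}, each of them satisfies, for some $k<n$ and some $i$,
\begin{equation}\label{witness}
d\,\langle Z_i,Q_k\rangle_\HS\geq\ell_i+\frac{c\,d}{\log d}\big(s_0+\|Z_i\|_\HS^2\big).
\end{equation}
The left side equals $\sum_{a\leq k}d\,e_a\cdot Zf_a$. Here $e_a,f_a$ are the successive Gram--Schmidt vectors, and $Z$ is twice the upper right block of $Z_i$, so $\|Z\|_\op\leq4\delta$. We iterate Proposition \ref{onestep} if $s_0\leq1$, and Lemma \ref{tilt} if $s_0>1$. In both cases we use this $Z$ for the first $k$ rows and the zero matrix afterwards. This shows that the weighted sum of $\exp(d\langle Z_i,Q_k\rangle_\HS)$ over all pairs with $s_*\leq2s_0$ is at most
\[
\exp\big(Cn(s_0+\|Z_i\|_\HS^2)\big).
\]
By Markov's inequality and \eqref{regime}, those among them that satisfy \eqref{witness} have weight at most $\exp(-\ell_i-cs_0d/(2\log d))$. Summing over $i$, $k$ and $j$ gives $O(d^{-2})$. This proves \eqref{chi}.

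\step3{conclusion}
Let $\epsilon(\mathbf D)$ be the conditional probability that $\X$ is not typical. If all the $D_a$ are likely, then \eqref{mass} and \eqref{chi} give
\[
\sum_{\mathcal M_{\mathbf D}}\frac{(P_*-q)^2}q=\sum_{\mathcal M_{\mathbf D}}\frac{P_*^2}q-2\big(1-\epsilon(\mathbf D)\big)+\sum_{\mathcal M_{\mathbf D}}q\leq C\frac{n^2}{d^2}+2\epsilon(\mathbf D).
\]
By the Cauchy--Schwarz inequality, the conditional law of $\W$ is within $Cn/d+C\epsilon(\mathbf D)^{1/2}$ of $q\1_{\mathcal M_{\mathbf D}}$ in $\ell^1$. For any other $\mathbf D$, this distance is at most $3$, by \eqref{mass}. Since $|x_1|^2$ takes at most $Kd$ values, these other diagonals have probability at most $Knd^{-4}$. Averaging over $\mathbf D$ and using Lemma \ref{typical} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm1}(i)}

Fix a diagonal $\mathbf D$ with likely entries. Index the off-diagonal coordinates by $\alpha=\{a,b\}$, and let $B_\alpha$ be the symmetric matrix with ones at $(a,b)$ and $(b,a)$ and zeros elsewhere. The matrices that round to an admissible $M$ form a box of volume $\nu$ centered at $M$, with sides $l_\alpha\in\{1,2,4\}$. Let $E$ be uniform on the centered box. Then
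\[
\P\big([\Sph]=M\mid\mathbf D\big)=q(M)r(M),\qquad r(M)=\E\,\frac{p(M+E)}{p(M)}.
\]
Write $\langle G\rangle=\sum_{\mathcal M_{\mathbf D}}qG$. By Theorem \ref{thm2} and the bound above on the other diagonals, it suffices to prove
\begin{equation}\label{round}
\langle(1-r)_+\rangle\leq Cn/d .
\end{equation}
This needs an argument, because $p$ is far from constant on a box when $d\ll n^2$.

Put $l=(d-n-1)/2$ and $H=M^{-1}$. The first two derivatives of $\log p$ in the direction $B_\alpha$ are
\[
g_\alpha=2lH_{ab},\qquad h_\alpha=-2l\,(H_{aa}H_{bb}+H_{ab}^2).
\]
We have $\|E\|_\op\leq2n$, and $\|H\|_\op\leq C/d$ at all the matrices considered below. Thus $|g_\alpha|\leq C$, and the Hessian of $\log p$ has norm at most $C/d$. Define
\[
v_\alpha=\frac{l_\alpha^2}{12},\qquad\phi=\frac12\sum_\alpha v_\alpha(g_\alpha^2+h_\alpha),\qquad\mathcal R=\frac{n^2}{d^2}+\sum_\alpha g_\alpha^4,
\]
and note that $|g|^2/d\leq\mathcal R$.

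\step1{two preliminary bounds}
Jensen's inequality gives $r\geq e^{-Cn^2/d}$. Realize the vectors $u_a$ as normalized Gaussian vectors. By Fact 1, it then has negligible conditional probability that $\|\Sph-\sigma^2d\,\mathcal I_n\|_\op>\sigma^2d/4$. Hence the \emph{boundary layer} of $\mathcal M_{\mathbf D}$, where $\|M-\sigma^2d\,\mathcal I_n\|_\op>\sigma^2d/3$, has negligible $q$-mass.

Let $j=\pm4\lceil\sqrt d\,\rceil$. Outside the boundary layer, $M+jB_\alpha$ lies in $\mathcal M_{\mathbf D}$ and $p(M+jB_\alpha)\geq c\,p(M)e^{jg_\alpha}$. So \eqref{mass} gives $\langle g_\alpha^8\rangle\leq Cd^{-4}$. Consequently $\langle\mathcal R^2\rangle\leq Cn^4/d^4$.

\step2{a lower bound on $r$}
Tilt the law of each $E_\alpha$ by $e^{g_\alpha E_\alpha}$. The normalizing constant is $\exp(v_\alpha g_\alpha^2/2+O(g_\alpha^4))$. Under the tilted law $\widehat\E$, the entries remain independent and bounded. They have means $\bar E_\alpha=O(|g_\alpha|)$ and variances $\hat v_\alpha=v_\alpha+O(g_\alpha^2)$. For $|x|\leq\frac12$ we have $\log(1+x)\geq x-x^2/2+x^3/3-x^4$. So Jensen's inequality gives
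\[
\log r\geq\frac12\sum_\alpha v_\alpha g_\alpha^2-C\mathcal R+l\,\widehat\E\tr\Big(-\frac{(HE)^2}2+\frac{(HE)^3}3-(HE)^4\Big).
\]
The quadratic term equals $\frac12\sum_\alpha v_\alpha h_\alpha+O(|g|^2/d)$. The quartic term is $O(\mathcal R)$, because $\widehat\E\tr E^4\leq C(n^3+n^2|g|^2)$.

In the cubic term, split $E$ into its mean $\bar E$ and its centered part. Three centered factors contribute $O(n^2/d^2)$. Three factors $\bar E$ contribute $O(n|g|^2/d^2)$. The terms with exactly one centered factor vanish. For two centered factors, note that $\sum_\alpha\hat v_\alpha B_\alpha HB_\alpha$ has absolute row sums $O(n/d)$. These terms therefore contribute $O(n^{3/2}|g|/d^2)=O(\mathcal R)$. We conclude that
\[
\log r\geq\phi-C\mathcal R .
\]

\step3{summation by parts}
Write $\partial_\alpha G(M)=\frac1{16}\big(G(M+4B_\alpha)+G(M-4B_\alpha)-2G(M)\big)$. These shifts preserve admissibility. Taylor's formula gives $\partial_\alpha p/p=g_\alpha^2+h_\alpha+O(g_\alpha^4+d^{-2})$. We sum by parts, the boundary terms being negligible by Step 1, and obtain
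\[
\langle\phi^2\rangle\leq\frac12\sum_\alpha v_\alpha\langle\partial_\alpha\phi\rangle+C\langle\mathcal R|\phi|\rangle+Ce^{-cd}.
\]
The first two derivatives of $H$ in the direction $B_\alpha$ have rank at most $2$, and their norms are $O(d^{-2})$ and $O(d^{-3})$. The matrix $\sum_\alpha v_\alpha g_\alpha B_\alpha$ has bounded operator norm. Indeed, it is obtained from a bounded multiple of $lH$ by deleting the diagonal and rescaling the first row and column. Differentiating twice the formulas for $g$ and $h$, we therefore find
\[
|\partial_\alpha\phi|\leq Cd^{-2}+Cnd^{-3}\leq Cd^{-2}.
\]
With Step 1, this gives $\langle\phi^2\rangle\leq Cn^2/d^2$. Since $(1-r)_+\leq|\phi|+C\mathcal R$, the bound \eqref{round} follows. \qed

\subsection{Proof of Theorem \ref{thm1}(ii) and of Corollary \ref{cor1}}\label{sec-lower}

With probability tending to $1$, all the diagonal entries are at least $\sigma^2d/2$. Fix such a diagonal. In \eqref{density}, use $\det M\leq\prod_aM_{aa}$ and $\Gamma(d/2)\leq(d/2)^{k/2}\Gamma((d-k)/2)$. This shows that $[\Sph]$ takes any given value with conditional probability at most $(K/d)^{n(n-1)/4}$.

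On the other hand, by the law of large numbers, $\X$ lies with probability tending to $1$ in a fixed set of at most
\[
\exp\big((1+\eta)\,nd\,h(\xi)\big)\leq\exp\big((1-\eta^2)\,n^2(\log n)/4\big)
\]
matrices. Since $d>n$, the probability that $[\Sph]$ is the Gram matrix of one of them tends to $0$. This proves Theorem \ref{thm1}(ii).

For random signs, the same count applied to all $2^{nd}$ matrices gives the second assertion of Corollary \ref{cor1}. The first assertion follows at once from Theorem \ref{thm1}(i). \qed

\section{Conclusion and open problems}

The scale $n^3$ marks the end of the approximation by a matrix with independent entries, but universality continues far below it. For symmetric integer entries, the Gaussian Wishart law describes the off-diagonal part of $\W$ down to the order $n\log n$. At that order the entropy of $\X$ becomes too small to fill the lattice. We end with three questions that our argument leaves open.

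\medskip

\underline{\bf Q.1}: Does the transition take place exactly at $d=n\log n/(4h(\xi))$? Our proof repeatedly absorbs factors $d^{Cn}$ into $e^{-cd}$, so it cannot identify the constant.

\medskip

\underline{\bf Q.2}: For $d>n$ below the transition, does $\W$ typically determine $\X$, up to the order and the signs of its columns?

\medskip

\underline{\bf Q.3}: Suppose, in the spirit of \cite{NZ}, that each row is a stationary sequence, for instance the signs of a fractional Brownian noise. What is the right comparison model, and how does the threshold depend on the Hurst index?

\end{document}
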